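\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Mt}{\widetilde{M}}
\newcommand{\II}{\mathrm{II}}
\newcommand{\nn}{\mathsf{n}}
\newcommand{\lep}{\lessapprox_{\varepsilon}}
\newcommand{\lta}{\lessapprox_{\tau}}
\DeclareMathOperator{\supp}{supp}
\newtheorem{theorem}{Theorem}
\newtheorem*{corollary}{Corollary}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}[prop]{Lemma}
\newtheorem{definition}[prop]{Definition}

\title[Control of Eisenstein series up to the unitary axis]{Control of Eisenstein series up to the unitary axis on negatively curved cusp manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
On a manifold of variable negative curvature with hyperbolic cusps, in any dimension, we prove that truncated Eisenstein series, truncated resonant states and $L^2$ eigenfunctions keep a fixed proportion of their mass in a compact set. The estimate involves no averaging, and holds up to and on the unitary axis. It determines the order of the local mass, and shows that high frequency limits can neither vanish nor be carried by finitely many closed geodesics.
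\end{abstract}
\maketitle

A \emph{cusp manifold} is a complete connected Riemannian manifold $M$, of dimension $d+1\geq 2$, made of a compact part $M_0$ and of ends
\[
Z_j=[1,+\infty)_y\times(\R^d/\Lambda_j)_\theta,\qquad ds^2=\frac{dy^2+d\theta^2}{y^2},\qquad j=1,\dots,\ell .
\]
We assume that its sectional curvature is negative. It may vary on $M_0$. Let $\Pi^\ast$ be the operator that removes the zeroth Fourier mode in each $Z_j$. For
\[
s=\frac d2+\eta\pm\frac ih,\qquad 0\leq\eta\leq1,
\]
let $\mathcal E(s)$ be the space of smooth solutions of $-\Delta u=s(d-s)u$ with $\Pi^\ast u\in L^2(M)$. The zeroth mode of $u$ in $Z_j$ has the form
\[
\mathrm{vol}(\R^d/\Lambda_j)^{-1/2}\,(\alpha_jy^s+\beta_jy^{d-s}),\qquad \alpha,\beta\in\C^\ell .
\]
These spaces contain the $L^2$ eigenfunctions, for which $\alpha=\beta=0$. They contain the Eisenstein series $E_\alpha(s)$, for which $\beta=\Phi(s)\alpha$, where $\Phi$ is the scattering matrix \cite{Mu}. They also contain the resonant states of a resonance $d-s$, for which $\beta=0$.

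The limit $h\to0$ is well understood away from the unitary axis $\{\eta=0\}$. Dyatlov \cite{Dy} found the microlocal limits of Eisenstein series on surfaces when $\eta$ tends to a positive number. Bonthonneau \cite{Bo} proved that in negative curvature they equidistribute, with local mass of order $1/\eta$, when $\eta\to0$ and $\eta\geq C\log|\log h|/|\log h|$. He asked how close to the axis one can go without averaging, and pointed out that the normalization of resonant states was unknown. On the axis there are averaged results, due to Zelditch \cite{Ze} and Bonthonneau--Zelditch \cite{BZ}. In the arithmetic case there are Quantum Unique Ergodicity theorems \cite{LS,Ja,Li,Sou}.

For an individual function on a general manifold, one question comes before equidistribution. A non-zero Fourier mode of frequency $1/h$ can stay in a cusp for a time $2|\log h|$, so the whole mass of $\Pi^\ast u$ might leave every compact set. Cohen, Li and Tao \cite{CLT} recently bounded from below the mass in a compact set, for eigenfunctions and Eisenstein series on \emph{hyperbolic surfaces}, by an argument inspired by Dyatlov--Jin \cite{DJ}. This is the closest earlier result that we know of. Here we treat variable curvature, all dimensions, and the whole strip $0\leq\eta\leq1$.

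Let $U:SM\to(0,\infty)$ be the infinitesimal unstable Jacobian of the geodesic flow. We call a relatively compact open set $\Omega\subset M$ \emph{admissible} if it contains $\partial M_0$, and if every invariant probability measure $\mu$ carried by geodesics contained in $M_0\setminus\Omega$ satisfies
\[
h_{KS}(\mu)<\frac12\int U\,d\mu .
\]
Every relatively compact open neighbourhood of $M_0$ is admissible, since there is then no such measure.

\begin{theorem}\label{thm:main}
Let $M$ be a negatively curved cusp manifold and let $\Omega$ be admissible. There are $C,h_0>0$ such that for $0<h<h_0$, $0\leq\eta\leq1$ and $u\in\mathcal E(s)$,
\[
\|\Pi^\ast u\|^2_{L^2(M)}+\min\big(\eta^{-1},|\log h|\big)\,|\alpha|^2\leq C\int_\Omega|u|^2 .
\]
\end{theorem}

\begin{corollary}
For small $h$ the following hold, with constants depending only on $M$ and $\Omega$.
\begin{enumerate}
\item An $L^2$ eigenfunction satisfies $\|u\|_{L^2(M)}\leq C\|u\|_{L^2(\Omega)}$.
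\item On the unitary axis,
\[
\int_\Omega|E_\alpha(s)|^2\asymp\big\langle-\Phi(s)^{-1}\Phi'(s)\alpha,\alpha\big\rangle\geq c\,|\log h|\,|\alpha|^2 .
\]
\item A resonant state satisfies $\int_\Omega|u|^2\asymp|\alpha|^2/\eta$, however small $\eta>0$ is.
\item Let $u_k\in\mathcal E(s_k)$, with $\|\Pi^\ast u_k\|=1$ and $h_k,\eta_k\to0$. Every weak limit of $|u_k|^2d\mathrm{vol}$ has mass at least $c(M)>0$, and is not carried by a finite union of closed geodesics.
\end{enumerate}
\end{corollary}

By (2), the derivative of the scattering phase, which is the normalization in Zelditch's averaged theorem, gives the order of the local mass at \emph{every} large frequency. The order $|\log h|$ found by Luo and Sarnak on the modular surface is thus the smallest possible. Statement (4) extends to cusp manifolds Anantharaman's theorem \cite{An} that eigenfunctions do not concentrate entirely on closed geodesics. We do not prove equidistribution on the axis, and we do not exclude that part of the mass escapes.

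Theorem \ref{thm:main} rests on an estimate for quasimodes. From now on $L=|\log h|$, and $r$ is the distance to $M_0$, so that $r=\log y$ in the cusps.

\begin{theorem}\label{thm:quasi}
Let $\Omega$ be admissible. For small $h$ and all $w\in C_c^\infty(\{r<3L\})$,
\[
\|w\|_{L^2(M)}\leq C\|w\|_{L^2(\Omega\cup\{r\geq2L\})}+\frac{CL}{h}\|(h^2\Delta+1)w\|_{L^2(M)} .
\]
\end{theorem}

The method of \cite{An,AN,NZ}, used with strong damping by Schenck \cite{Sc}, adds the moduli of the waves carried by the uncontrolled geodesics. It gives decay when their entropy is less than half their expansion rate. Geodesics that spend most of their time in the cusps have entropy $d/2$ (compare \cite{IRV}) and expansion rate $d$. They lie exactly at the threshold, so cancellations are needed.

These come from the nonlinearity of the inversion that describes a passage through a cusp. If one excursion lasts for a fraction of $L$, we sum over its winding vector with van der Corput's estimates. If all excursions are short, we gain a little at each of them in an additive energy estimate. The use of additive energy at this threshold is due to Dyatlov and Zahl \cite{DZ}; see also \cite{CT}. Our sets do not have their Ahlfors--David regularity, and the flow is not conformal. We therefore multiply the gains as one multiplies decoupling constants of Cantor sets \cite{Ch}, a procedure which is invariant under affine maps. Finally, we avoid a logarithmic loss by letting the strength of the damping be complex, in the spirit of the maximum principle of \cite{TZ}.

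Section \ref{sec:damped} proves the decay of the damped propagator, and section \ref{sec:appl} deduces the theorems. Two estimates on derivatives are left to the appendix.

\section{Damping waves that live in the cusps}\label{sec:damped}

\subsection{Phases and words}

Let $\Mt$ be the universal cover of $M$ and $\Gamma$ its deck group. Functions on $M$ are identified with their lifts. The curvature is at most $-\kappa^2$ for some $\kappa\in(0,1]$, and the curvature tensor is bounded with all its derivatives. The set $\{r>0\}\subset\Mt$ is a disjoint union of convex horoballs. Each is isometric to $\{y>1\}$ in the hyperbolic half space, and its stabilizer is a lattice of translations $\{T_\lambda\}_{\lambda\in\Lambda}$.

A \emph{phase} $b$ is either a Busemann function on $\Mt$, with the sign that makes it convex, or a function $d(o,\cdot)$, which we only differentiate on $\{b\geq1/2\}$. We write $\Psi_t$ for the flow of $\nabla b$, and call its orbits \emph{rays}. They are unit speed geodesics. Let $\II$ be the restriction of $\nabla^2b$ to $\nabla b^\perp$. By lemma \ref{lem:derivatives},
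\begin{equation}\label{eq:phase}
\II\geq\kappa,\qquad|\nabla^kb|\leq C_k\quad(k\geq1),
\end{equation}
and for $t\geq 0$ the map $\Psi_{-t}$ is $1$-Lipschitz, with higher derivatives growing at most polynomially in $t$. For a Busemann function, $\Delta b=U(\nabla b)$, and $U$ is bounded and uniformly H\"older \cite[chapter 7]{PPS}.

By \emph{interpolation} we mean the following standard fact. If a function is $O(\mu)$ on a ball, with $\mu\leq 1$, and has bounded derivatives of all orders, then each of its derivatives is $O(\mu^{3/4})$ on a smaller ball.

\begin{definition}
A \emph{word} of length $n$ is a set $\omega\subset\{0,\dots,n\}$ containing $0$ and $n$. Its \emph{gaps} are the intervals between consecutive elements. We put $\rho(t)=\mathrm{dist}(t,\omega)$ and
\[
m(t,t')=1+\#(\omega\cap[t,t']),\qquad\nn(t,t')=e^{\frac d2(t'-t+\rho(t)-\rho(t'))}.
\]
A geodesic $\sigma$ has \emph{type} $\omega$ if $r(\sigma(j))\leq3$ for $j\in\omega$, and $r(\sigma(j))\geq2$ for the other integers of $[0,n]$. It \emph{follows} $\omega$ on an interval if $|r(\sigma(t))-\rho(t)|\leq D$ there.
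\end{definition}

In a horoball, a non-vertical geodesic satisfies $r(\sigma(t))=r_0-\log\cosh(t-t_0)$. Hence a geodesic of type $\omega$ follows $\omega$, with an absolute constant $D$. We will increase $D$ a bounded number of times, by amounts depending only on $M$, without further mention. Note that $\nn(t,t')\nn(t',t'')=\nn(t,t'')$.

\begin{lemma}\label{lem:rays}
Let $\sigma$ be a ray of $b$ that follows $\omega$ on $[t,t']$, and let $m=m(t,t')$.
\begin{enumerate}
\item[(a)] Along $\sigma$, $\int_t^{t'}\|\II-\mathrm{Id}\|\leq Cm$. Thus $d\Psi_{t'-t}$ stretches the vectors orthogonal to $\sigma$ by factors $e^{t'-t+O(m)}$.
\item[(b)] Let $\sigma'$ be a ray with $b\circ\sigma'=b\circ\sigma$. If $\sigma$ and $\sigma'$ are at bounded distance at time $t'$, they are within $C^me^{t-t'}$ at time $t$. If they are within $C^{-m}e^{t-t'}$ at time $t$, they are within $1$ at time $t'$.
\item[(c)] The rays that follow $\omega$ on $[t,t']$ and lie in a given unit ball at time $t$ lie, at time $t'$, in at most $C^m\nn(t,t')$ unit balls.
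\end{enumerate}
\end{lemma}

\begin{proof}
Where $r>0$, the Riccati equation reads $\II'=\mathrm{Id}-\II^2$. Since $\II\geq0$, we get
\[
\|\II-\mathrm{Id}\|'\leq-\|\II-\mathrm{Id}\|+C\,\mathbf 1_{\{r=0\}} .
\]
The ray spends a time $O(m)$ in $\{r=0\}$, which gives (a).

For the first part of (b), join the two points at time $t'$ by a curve of bounded length in the level set of $b$. The rays through this curve follow $\omega$, so (a) applies to them. The second part is obtained in the same way, by pushing a short curve forward for as long as its length is at most $1$.

For (c), cut $[t,t']$ into at most $2m$ intervals on which $\rho$ is affine. It is enough to treat one of them, and we may discard a bounded time at its beginning. If $\rho$ decreases, then by (a) the $1$-neighbourhood of the set of endpoints has volume at most $Ce^{d(t'-t)}$, as required. If $\rho$ increases, each ray stays in one of boundedly many horoballs. It joins $(y,\theta)$ to $(y',\theta')$ in time $\log(y'/y)+O(1)$, which forces $|\theta'-\theta|\leq Cy'$. So boundedly many balls suffice.
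\end{proof}

In a horoball the horizontal momentum $J=\dot\theta/y^2$ of a geodesic is constant. Let $\iota(\theta)=\theta/|\theta|^2$.

\begin{lemma}\label{lem:excursion}
Let $[t^-,t^+]$ be a gap for which $N=e^{(t^+-t^-)/2}$ is large. A geodesic that follows $\omega$ on this gap enters a horoball at a point $(1,\theta^-)$ and leaves it at a point $(1,\theta^+)$, at times $t^\pm+O(1)$, and
\[
|\theta^+-\theta^-|\asymp N,\qquad J=2\iota(\theta^+-\theta^-)+O(N^{-3}).
\]
If two such geodesics are rays of the same phase and cross the same horoball, their entry points are $O(1/N)$ apart.
\end{lemma}

\begin{proof}
In the horoball the geodesic is an arc of a circle of radius $1/|J|\asymp N$, and $\theta^+-\theta^-=2(|J|^{-2}-1)^{1/2}J/|J|$. This gives the first statement. Now join the two entry points by a geodesic segment. It leaves the first point upwards, and reaches the second downwards, at an angle $\vartheta$ with the horizontal, where $2\tan\vartheta$ is their Euclidean distance. At both points $\nabla b$ is within $O(1/N)$ of the upward vertical. Convexity of $b$ along the segment gives $\sin\vartheta\leq-\sin\vartheta+O(1/N)$.
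\end{proof}

Fix a smooth function $\chi_0\geq0$ on $M$ with $\{\chi_0>0\}=\Omega$. For $z\geq0$ and a word $\omega$ of length $n$, let
\[
W_\omega(z)=\sup\sum_\sigma\exp\Big(-\int_0^n\big(\tfrac12U(\dot\sigma)+z\chi_0(\sigma)\big)\,dt\Big).
\]
The supremum is over all families of rays of type $\omega$ of one Busemann function that start in one unit ball and have $1$-separated endpoints.

\begin{lemma}\label{lem:pressure}
There is $c_\Omega>0$ such that, for every $\varepsilon'>0$ and all large enough $z$,
\[
\sum_{\omega\text{ of length }n}e^{c_\Omega\#\omega}\,W_\omega(z)\leq C_{\varepsilon'}e^{\varepsilon'n},\qquad n\geq1 .
\]
\end{lemma}

\begin{proof}
The invariant probability measures carried by $\{r\leq4\}$ form a compact set. On it the entropy is upper semicontinuous, by expansiveness. If $\int\chi_0\,d\mu=0$, then $\mu$ is carried by geodesics contained in $M_0\setminus\Omega$. By admissibility and compactness, there are $z_1,c_\Omega>0$ with
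\[
h_{KS}(\mu)-\int(\tfrac12U+z_1\chi_0)\,d\mu\leq-2c_\Omega
\]
for all invariant $\mu$ carried by $\{r\leq4\}$.

Consider the full word $\{0,\dots,n\}$. A family of rays as above projects to a bounded union of $(n,c)$-separated sets of orbit segments in $\{r\leq4\}$. The construction of invariant measures in the proof of the variational principle \cite[theorem 9.10]{Wa} then gives $W_\omega(z_1)\leq Ce^{-c_\Omega n}$. For the word $\{0,n\}$, lemma \ref{lem:rays} gives $W_\omega(z_1)\leq C$.

Two rays that end in the same unit ball converge exponentially in the past, up to a bounded time shift, so their weights are comparable. Therefore $W_\omega(z_1)$ is submultiplicative under concatenation, up to a constant. If $\omega$ has $k$ gaps of length at least $2$, we obtain $W_\omega(z_1)\leq C^{k+1}e^{-c_\Omega\#\omega}$.

At the beginning of each of these $k$ gaps the ray is in $\{1\leq r\leq3\}$. So it crosses $\partial M_0$ within a bounded time, in the past or in the future. Thus $\int_0^n\chi_0\geq ck-C$, and
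\[
e^{c_\Omega\#\omega}W_\omega(z)\leq C_z\,\varepsilon_z^{2k},\qquad\text{where }\varepsilon_z\to0\text{ as }z\to\infty .
\]
There are at most $\binom n{2k}$ such words, so the sum is at most $C_z(1+\varepsilon_z)^n$. Finally, $W_\omega(z)$ decreases with $z$.
\end{proof}

\subsection{Lagrangian states}

Let $\chi_1:\R\to[0,1]$ be smooth, equal to $0$ on $(-\infty,0]$ and to $1$ on $[1,\infty)$. Put
\[
\chi=\chi_0+\chi_1(r-2L),\qquad H=\frac{-h^2\Delta-1}{2h},\qquad V_z(t)=e^{-t(iH+z\chi)} .
\]
For $t\geq0$ the operator $V_z(t)$ on $L^2(M)$ is holomorphic in $z$, and is a contraction when $\Re z\geq0$. In this section $z$ stays in a bounded subset of $[0,\infty)$.

An amplitude $a\in C_c^\infty(\Mt)$ is \emph{tame} if $\|a\|_{C^k}\leq C_kL^{C_k}$ for all $k$. Multiplicative constants and powers of $L$ may depend on the $C_k$ and on the bound for $z$. \emph{Constants in exponents of $h$ do not.} We write $\pi_\ast v=\sum_{\gamma\in\Gamma}v\circ\gamma$. The next lemma is the usual WKB construction in logarithmic time, as in \cite{An,NZ}.

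\begin{lemma}\label{lem:WKB}
Let $b$ be a phase, and let $a$ be tame and supported in a ball of bounded radius in $\{r\leq4L\}$. Let $n=O(L)$, and let $\zeta_1,\dots,\zeta_n:\Mt\to[0,1]$ have uniformly bounded derivatives. For $x\in\Mt$ let $\sigma$ be the ray with $\sigma(n)=x$, and put
\[
\mathsf w(\sigma)=\exp\Big(-\int_0^n(\tfrac12\Delta b+z\chi)(\sigma(t))\,dt\Big).
\]
For any fixed $k_0$ there is an amplitude $A$, linear in $a$ and in each $\zeta_j$, with the following properties. It vanishes at $x$ unless $\sigma(0)\in\supp a$ and $\sigma(j)\in\supp\zeta_j$ for all $j$. It satisfies $|\nabla^kA(x)|\leq C_kL^{C_k}\mathsf w(\sigma)$ and
\begin{equation}\label{eq:principal}
A(x)=\Big(a(\sigma(0))\prod_{j=1}^n\zeta_j(\sigma(j))+O(hL^C)\Big)\mathsf w(\sigma).
\end{equation}
If the $\zeta_j$ are $\Gamma$-invariant, then
\[
\zeta_nV_z(1)\cdots\zeta_1V_z(1)\,\pi_\ast(ae^{ib/h})=\pi_\ast(Ae^{ib/h})+O_{L^2}(h^{k_0}).
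\]
\end{lemma}

\begin{proof}
Solve
\[
\big(\partial_t+\nabla b\cdot\nabla+\tfrac12\Delta b+z\chi\big)a_k=\tfrac i2\Delta a_{k-1},\qquad a_{-1}=0,
\]
with $a_0(0)=a$ and $a_k(0)=0$ for $k\geq1$, multiplying every $a_k$ by $\zeta_j$ at time $j$. We integrate along rays, and use \eqref{eq:phase} and the polynomial bounds on $\Psi_{-t}$. By induction on $k$, each $a_k$ has the stated support and bounds. Let $A=\sum_{k<k_1}h^ka_k(n)$. The error in the evolution equation is $O(h^{k_1}L^C)$, and is supported in a ball of radius $O(L)$ contained in $\{r\leq O(L)\}$. Such a ball contains at most $h^{-C}$ points of any $\Gamma$-orbit. Since $M$ has finite volume, Duhamel's formula concludes when $k_1$ is large.
\end{proof}

We always take $k_0$ so large that these errors can be ignored. Fix a ball $B_0\subset\Mt$ with centre $o_0$, and $\phi\in C_c^\infty(B_0;[0,1])$ with $\pi_\ast\phi=1$ on $\{r\leq3\}$.

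\begin{definition}
A \emph{beam} is a function $\pi_\ast(ae^{ib/h})$, where $b$ is a Busemann function and $a$ is tame and supported in $B_0\cap\{r\leq3\}$.
\end{definition}

Waves that come from one distant ball have almost the same phase. This allows us to turn an $L^1$ bound into a decomposition in beams.

\begin{lemma}\label{lem:regroup}
Let $f=\sum_iA_ie^{ib_i/h}$ be a finite sum, where the $b_i$ are phases and the $A_i$ have compact support in $\{r\leq3\}$. Suppose that $|\nabla^kA_i|\leq C_kL^{C_k}W_i$ for some functions $W_i$. Suppose also that there is a point $o$ such that, for every $x\in\supp A_i$, the $b_i$-ray through $x$ was at bounded distance from $o$ at least $3L/\kappa$ earlier. Then $\pi_\ast f=\sum c_\gamma v_\gamma$, where the $v_\gamma$ are beams and
\[
\sum|c_\gamma|\leq\big(W\,\|f\|_{L^1(\Mt)}\big)^{1/2},\qquad W=\sum_{\gamma\in\Gamma}W^\gamma,\quad W^\gamma=\sum_i\sup_{\gamma B_0}W_i .
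\]
\end{lemma}

\begin{proof}
Given $\gamma$, let $b$ be a Busemann function with a ray going from $o$ to $\gamma o_0$. If $A_i$ is not zero on $\gamma B_0$, comparison gives $|\nabla b_i-\nabla b|\leq Ch^3$ within distance $1$ of $\gamma B_0$. By interpolation, $e^{i(b_i-b)/h}$ has bounded derivatives on $\gamma B_0$. So $a^\gamma=(\phi\circ\gamma^{-1})fe^{-ib/h}$ satisfies $\|a^\gamma\|_{C^k}\leq C_kL^{C_k}W^\gamma$. Fourier inversion in a chart gives
\[
\|a^\gamma\|_{C^k}\leq C_k\|a^\gamma\|_{L^1}^{1/2}\,\|a^\gamma\|_{C^{2k+2d+4}}^{1/2}.
\]
Hence $a^\gamma/c_\gamma$ is tame for $c_\gamma=(W^\gamma\|a^\gamma\|_{L^1})^{1/2}$. Translate it to $B_0$, and sum over $\gamma$ with the Cauchy--Schwarz inequality.
\end{proof}

Let $\psi_1:M\to[0,1]$ be smooth, equal to $1$ on $\{r\leq2\}$ and supported in $\{r\leq3\}$, and let $\psi_0=1-\psi_1$. To a word $\omega$ we attach the cutoffs $\zeta_j=\psi_1$ for $j\in\omega$, and $\zeta_j=\psi_0$ otherwise. For a beam $v=\pi_\ast(ae^{ib/h})$ we put
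\[
v_\omega=\zeta_nV_z(1)\cdots\zeta_1V_z(1)\,v .
\]
Let $K_1=9+3/\kappa$ and $K_0=K_1+7$. We call $\omega$ \emph{$\varepsilon$-sparse} if $K_1L\leq n\leq K_0L$, its gaps have length at most $7L$, and $\#\omega\leq\varepsilon L$.

To exhibit cancellations, we lift $v_\omega$ so that all rays pass through $B_0$ at a chosen positive time $t_1\in\omega$. For $\gamma\in\Gamma$ let $b_\gamma=b\circ\gamma^{-1}$. Let $A_\gamma$ be given by lemma \ref{lem:WKB} for the data $a\circ\gamma^{-1}$ and $b_\gamma$, with $\zeta_{t_1}$ replaced by $\phi\psi_1$. The construction is linear and $\Gamma$-equivariant, so up to the ignored error
\begin{equation}\label{eq:f}
v_\omega=\pi_\ast f,\qquad f=\sum_\gamma A_\gamma e^{ib_\gamma/h}.
\end{equation}
Let $\sigma_{\gamma,x}$ be the $b_\gamma$-ray that is at $x$ at time $n$. We say that $\gamma$ is \emph{active} at $x$ if this ray satisfies the support conditions of lemma \ref{lem:WKB}.

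We write $X\lep Y$ for $X=O(h^{-C\varepsilon}Y)$, where $C$ depends only on $M$, and likewise with another parameter in place of $\varepsilon$. For an $\varepsilon$-sparse word, lemma \ref{lem:rays} gives
\begin{equation}\label{eq:trivial}
\begin{gathered}
\mathsf w(\sigma_{\gamma,x})\lep e^{-dn/2},\qquad\#\{\gamma\text{ active somewhere}\}\lep e^{dt_1/2},\\
\{x:\gamma\text{ is active at }x\}\text{ is covered by }\lep e^{d(n-t_1)/2}\text{ unit balls}.
\end{gathered}
\end{equation}
The same holds if the support conditions are relaxed by a bounded distance. This gives only $\|f\|_{L^1}\lep1$. Our main task is to improve on it.

\begin{prop}\label{prop:cancel}
There are $\delta_0,\varepsilon_0>0$, depending only on $M$, such that for every $\varepsilon_0$-sparse word one can choose $t_1\leq9L$ with $\|f\|_{L^1(\Mt)}=O(h^{\delta_0})$.
\end{prop}

The proof takes the next three subsections. By \eqref{eq:trivial} we may replace each $A_\gamma$ by its principal term in \eqref{eq:principal}. That term is stable in the following sense. Suppose that the ray, with its tangent vector, is moved by at most $\mu$, where $\mu$ is a positive power of $h$. Then the term changes by $\lep\mu^ce^{-dn/2}$, where $c$ is the H\"older exponent of $U$.

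\subsection{One long excursion}

\begin{lemma}\label{lem:long}
For each $\tau\in(0,1)$ there is $\delta(\tau)>0$ with the following property. If an $\varepsilon$-sparse word has a gap $[t^-,t^+]$ with $t^-\leq2L$ and $t^+-t^-\geq\tau L$, then the choice $t_1=t^+$ gives $\|f\|_{L^1}\lep h^{\delta(\tau)}$.
\end{lemma}

\begin{proof}
Let $N=e^{(t^+-t^-)/2}\geq h^{-\tau/2}$ and $\mu=h^{\tau/4}$, so that $\mu N\geq N^{1/2}$. Fix $x$. Sort the elements active at $x$ according to the horoball that their ray crosses during the gap, and then into cosets $\{T_\lambda\gamma\}$ of its stabilizer. Cut each coset into cubes of side $\mu N$. We estimate the sum over a cube that contains an active $\gamma$.

Let $p_0$ be the top of the excursion of $\sigma_{\gamma,x}$, where $y\asymp N$. Let $\Sigma$ be the vertical hyperplane through $p_0$ orthogonal to the ray. For $p\in\Sigma$ near $p_0$ and small $\nu\in\R^d$, consider
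\[
b_\gamma(T_{-N\nu}p)+d(p,x),
\]
where $T$ now denotes any horizontal translation of the horoball. The derivatives of this function of $(p,\nu)$ are bounded. For $\nu=0$ it has a critical point at $p_0$, with Hessian at least $2\kappa$. So for $|\nu|\leq c$ it has a critical point $p(\nu)$ within $O(|\nu|)$ of $p_0$, and the critical value $\mathcal L(\nu)$ has bounded derivatives.

At $p(\nu)$ the gradients of the two terms are unit vectors with opposite tangential parts, and with normal parts of opposite signs. Hence they are opposite. Therefore, when $\nu=\lambda/N$ with $\lambda\in\Lambda$, the point $p(\nu)$ lies on $\sigma_{T_\lambda\gamma,x}$, and
\[
\mathcal L(\nu)=b_{T_\lambda\gamma}(x),\qquad\nabla\mathcal L(\nu)=-NJ,
\]
where $J$ is the momentum of that ray. After the top, the ray is $O(|\nu|)$-close to $\sigma_{\gamma,x}$, since both end at $x$. Before the top, its image under $T_{-\lambda}$ is $O(|\nu|)$-close to $\sigma_{\gamma,x}$, since both are $b_\gamma$-rays. Thus the amplitude is constant on the cube, up to an error $\lep\mu^ce^{-dn/2}$. Moreover all elements of the cube are active in the relaxed sense, and their rays cross the same horoball.

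By lemma \ref{lem:excursion}, applied to $b_\gamma$ and to $d(x,\cdot)$, replacing $\gamma$ by $T_\lambda\gamma$ moves $\theta^-$ by $\lambda+O(1/N)$ and $\theta^+$ by $O(1/N)$. Let $\nu_0$ be the value of $(\theta^+-\theta^-)/N$ for $\sigma_{\gamma,x}$, so that $|\nu_0|\asymp1$. Then
\[
\nabla\mathcal L(\nu)=\nabla\big(2\log|\nu-\nu_0|\big)+O(1/N).
\]
This holds first on $\Lambda/N$, and then for all small $\nu$, since both gradients are Lipschitz. By interpolation, the higher derivatives agree up to $O(N^{-3/4})$.

Let $k\geq2$ be the least integer for which $\Upsilon:=h^{-1}N^{-k}\leq N^{-1/4}$. It is bounded in terms of $\tau$. At $\nu=0$,
\[
\big|\partial_e^k\log|\nu-\nu_0|\big|=(k-1)!\,|e|^k|\nu_0|^{-k}\,|\cos(k\angle(e,\nu_0))| .
\]
We can choose $e$, in a finite subset of $\Lambda$ depending only on $k$, so that the cosine is at least $1/2$. Split the cube into $O((\mu N)^{d-1})$ progressions with step $e$. Along each of them, the $k$-th derivative of the phase $\mathcal L(\lambda/N)/h$ has size $\asymp\Upsilon$. By van der Corput's estimate \cite[theorems 5.9 and 5.13]{Ti}, the exponential sum over a progression is at most a constant times
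\[
\mu N\Big(\Upsilon^{1/(2^k-2)}+(\mu N)^{-2^{2-k}}\,\Upsilon^{-1/(2^k-2)}\Big).
\]
The first term in the bracket is at most a negative power of $N$. If $k=2$, the second is $h^{1/2}/\mu\leq h^{1/4}$. If $k\geq3$, then $\Upsilon\geq N^{-5/4}$, and the second term is at most $N$ to the power $-2^{1-k}+\frac5{4(2^k-2)}<0$. So each cube gains a power of $h$ that depends only on $\tau$ and $M$. We sum over the cubes and integrate in $x$, using \eqref{eq:trivial}.
\end{proof}

\subsection{An additive energy estimate}

In this subsection $\tau$ is small, and $\omega$ is a word of length $T\leq L$ with $\#\omega\leq\tau L$, whose gaps have length at most $\tau L$. We are given $T_0\in\omega$ with $T_0\geq L/2$ and $T-T_0\geq L/200$.

Let $(\varsigma_\gamma)_{\gamma\in G}$ be a finite family of geodesics that start from one point $p$ and follow $\omega$. Assume that they lie in a ball of bounded radius at time $T_0$, and that each unit ball contains boundedly many of them at time $T$. Let $\xi_\gamma\in\R^d$ be the orthogonal projection of $\dot\varsigma_\gamma(0)$ on a fixed hyperplane, whose normal makes an angle at most $1/10$ with all these vectors.

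\begin{prop}\label{prop:energy}
There is $c_1>0$, depending only on $M$, such that for $|c_\gamma|\leq1$ and $X\lta e^T$,
\[
\int_{|\upsilon|\leq X}\Big|\sum_{\gamma\in G}c_\gamma e^{i\xi_\gamma\cdot\upsilon}\Big|^4d\upsilon\lta e^{dT}\,e^{(\frac{3d}2-c_1)(T-T_0)} .
\]
\end{prop}

\begin{proof}
We may take $X=h^{-C_\ast\tau}e^T$ with $C_\ast$ large. Choose a probability measure on $\R^d$ with density at least $cX^{-d}$ on $\{|\upsilon|\leq X\}$, whose Fourier transform is supported in $\{|\xi|\leq1/X\}$. For $G'\subset G$, let $I(G')$ be the integral of $|\sum_{G'}c_\gamma e^{i\xi_\gamma\cdot\upsilon}|^4$ against this measure. Call a quadruple of $G$ \emph{additive} if $|\xi_1+\xi_2-\xi_3-\xi_4|\leq1/X$.

Suppose that $G'$ is partitioned into sets $G_i$, and that $\mathcal Q$ quadruples of these sets contain an additive quadruple. Expanding the fourth power and using H\"older's inequality, we get
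\begin{equation}\label{eq:holder}
I(G')\leq\mathcal Q\,\max_iI(G_i).
\end{equation}
Let $\mathcal D(t)$ be the largest value of $I(G')$ over the subsets $G'$ whose geodesics lie in one unit ball at time $t$. Then $\mathcal D(T)\leq C$ and $I(G)\leq C\mathcal D(T_0)$. We have to prove that
\begin{equation}\label{eq:goal}
\mathcal D(T_0)\lta\nn(T_0,T)^3\,e^{-c_1(T-T_0)} .
\end{equation}

\emph{Step 1: choice of the excursions.} Let $Q(t)$ be as in lemma \ref{lem:chart}. Call a gap $[t^-,t^+]\subset[T_0,T]$ \emph{good} if $N=e^{(t^+-t^-)/2}$ exceeds a large constant $N_0$, and $Q(t^-)\leq N^{1/10}$.

The gaps with $N\leq N_0$ have total length $O(\tau L)$. If $Q(t^-)>N^{1/10}$, then for some $l\geq0$ we have $l+\log N\leq Cm(t^--l,t^-)$. So the gap lies in an interval whose length is at most $C$ times the number of points of $\omega$ it contains. A finite union of intervals has a subcover of multiplicity two, so these gaps also have total length $O(\tau L)$.

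Let $\tau$ be small. By Vitali's lemma, we can select good gaps whose concentric doubles are disjoint and contained in $[T_0,T]$, and such that
\begin{equation}\label{eq:vitali}
\sum_{\text{selected gaps}}\log N\geq\frac{T-T_0}{40}.
\end{equation}

\emph{Step 2: the estimate without gain.} Fix a selected gap, and times $t\leq t'\leq T$ with $t\geq(t^-+t^+)/2$. We claim that
\begin{equation}\label{eq:flat}
\mathcal D(t)\leq C^{m}\,\nn(t,t')^3\,\mathcal D(t'),\qquad m=m(t^-,t').
\end{equation}
Let $G'$ lie in a unit ball at time $t$. By lemma \ref{lem:rays}, it lies in a ball of radius $O(1/N)$ at time $t^-$. Since the gap is good, this ball is well inside the domain of the chart of lemma \ref{lem:chart} at time $t^-$. Let $\hat\xi_\gamma$ be the coordinate of $\varsigma_\gamma(t^-)$ in this chart. It is an affine function of $\xi_\gamma$, whose linear part has norm $\lta e^{t^-}$. If $C_\ast$ is large, every additive quadruple therefore satisfies
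\begin{equation}\label{eq:defect}
|\hat\xi_1+\hat\xi_2-\hat\xi_3-\hat\xi_4|\leq e^{t^--T}.
\end{equation}
Partition $G'$ with a grid of cubes of side $e^{t^--t'}$ in the variable $\hat\xi$. By lemma \ref{lem:rays} (b) and (c), at most $C^m\nn(t,t')$ cubes are occupied. By (b), each part splits into $C^m$ sets that lie in a unit ball at time $t'$. By \eqref{eq:defect}, three cubes determine the fourth up to boundedly many choices. Now \eqref{eq:holder} gives \eqref{eq:flat}.

The same argument with the variable $e^{T_0}\xi_\gamma$ needs no chart, and gives
\begin{equation}\label{eq:first}
\mathcal D(T_0)\lta\nn(T_0,t')^3\,\mathcal D(t'),\qquad T_0\leq t'\leq T.
\end{equation}

\emph{Step 3: the gain.} For a selected gap, put $P=N^{3/5}$ and $\mu=N^{-c_0}$, where $c_0\leq1/(10d)$ is a small constant. We claim that for $t=t^+-\log P$ and $t'=t^++\log(1/\mu)$,
\begin{equation}\label{eq:curved}
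\mathcal D(t)\leq C^{m}\,\mu^{d/2}\,\nn(t,t')^3\,\mathcal D(t'),\qquad m=m(t^-,t').
\end{equation}
Let $G'$ lie in a unit ball at time $t$. Its geodesics cross one horoball, and the $\hat\xi_\gamma$ lie in a set of diameter $O(P/N^2)$. The momentum $J$ is a function of $\hat\xi$, with first derivatives $O(1)$ and second derivatives $O(N^{1/10})$. Since $T-t^-\geq3\log N$, \eqref{eq:defect} shows that an additive quadruple satisfies
\[
J_1+J_2-J_3-J_4=O\big(N^{-3}+N^{1/10}P^2N^{-4}\big)=O(N^{-2-1/5}).
\]
Take one of the entry points as the origin of $\R^d$, and let $\theta_\gamma$ be the exit point of $\varsigma_\gamma$. By lemma \ref{lem:excursion}, $J_\gamma=2\iota(\theta_\gamma)+O(N^{-3})$. So the $\theta_\gamma$ lie within $O(P)$ of a point $\Theta$ with $|\Theta|\asymp N$. For $|\vartheta|=O(P)$, Taylor's formula gives
\begin{gather*}
d\iota(\Theta)^{-1}\big(\iota(\Theta+\vartheta)-\iota(\Theta)\big)=\vartheta+q(\vartheta,\vartheta)+O(P^3/N^2),\\
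q(\vartheta,\vartheta')=|\Theta|^{-2}\big((\vartheta\cdot\vartheta')\Theta-(\Theta\cdot\vartheta)\vartheta'-(\Theta\cdot\vartheta')\vartheta\big),
\end{gather*}
and $P^3/N^2=N^{-1/5}$. We first deduce that $\theta_4=\theta_1+\theta_2-\theta_3+O(P^2/N)$. Inserting this in the quadratic terms, we find
\begin{equation}\label{eq:bilinear}
\theta_4=\theta_1+\theta_2-\theta_3-2q(\theta_1-\theta_3,\theta_2-\theta_3)+O(N^{-1/5}).
\end{equation}

We next show that the exit points occupy a small part of the torus. Take a $\Lambda$-periodic tiling of $\R^d$ by parallelepipeds of size $\asymp\mu$. The geodesic $\varsigma_\gamma$ leaves the horoball at an angle $O(1/N)$ from the vertical. If $c_0$ is small, it stays at bounded distance from the downward vertical geodesic through $(1,\theta_\gamma)$ until time $t'$. These vertical geodesics are rays of one Busemann function, and follow $\omega$ on $[t^+,t']$. Apply lemma \ref{lem:rays} to their translates that start in a fundamental domain of $\Lambda$. It shows that, modulo $\Lambda$, the $\theta_\gamma$ meet at most
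\[
E=C^m\nn(t^+,t')\leq C^m\mu^{-d/2}
\]
tiles. It also shows that the geodesics of one tile lie in $C^m$ unit balls at time $t'$.

Partition $G'$ according to the tile containing $\theta_\gamma$. To bound $\mathcal Q$, fix the classes modulo $\Lambda$ of the four tiles, and then the third tile. There are $O(E^4P^d)$ choices. By \eqref{eq:bilinear}, it remains to count the pairs $\lambda_1,\lambda_2\in\Lambda$ of size $O(P)$ such that
\begin{equation}\label{eq:count}
2q(\lambda_1+e_1,\lambda_2+e_2)\in e_0+\Lambda+B(0,C\mu),
\end{equation}
where $e_0,e_1,e_2$ are fixed.

Majorize the indicator function of this ball of the torus by a non-negative trigonometric polynomial, with frequencies $|k|\leq C/\mu$ and coefficients $O(\mu^d)$. Since $q(\Theta,\vartheta)=-\vartheta$, the bilinear form $2k\cdot q$ has norm $\asymp|k|/N$. For $k\neq0$, one of its coefficients $\varkappa$ in a basis of $\Lambda$ has this size, and $|\varkappa|P\leq1$. Let $\lambda_1,\lambda_2$ range over coordinate boxes, and sum the exponential first over the two corresponding coordinates. That double sum is at most
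\[
C\sum_{|j|\leq CP}\min\big(P,\|\varkappa j+\mathrm{const}\|_{\R/\mathbb Z}^{-1}\big)\leq CN\log N=CP^2N^{-1/5}\log N .
\]
Hence \eqref{eq:count} has $O(P^{2d}(\mu^d+N^{-1/5}\log N))=O(P^{2d}\mu^d)$ solutions. Thus
\[
\mathcal Q\leq C(EP^d)^3\,E\mu^d .
\]
As $P^d=\nn(t,t^+)$, this proves \eqref{eq:curved}.

\emph{Step 4: multiplying the gains.} Use \eqref{eq:first} to reach the midpoint of the first selected gap. From the midpoint of a selected gap, apply \eqref{eq:flat}, then \eqref{eq:curved}, then \eqref{eq:flat} again, to reach the next midpoint or the time $T$. This is possible because the doubles of the gaps are disjoint. The exponents $m$ add up to $O(\#\omega)$, and $\nn$ is multiplicative. With \eqref{eq:vitali} we obtain \eqref{eq:goal}, for $c_1=c_0d/80$.
\end{proof}

\subsection{Many short excursions}

\begin{lemma}\label{lem:short}
There is $\delta_1>0$, depending only on $M$, such that the following holds for small $\tau$. If all gaps of a $\tau$-sparse word that begin in $[0,2L]$ are shorter than $\tau L$, then $\|f\|_{L^1}\lta h^{\delta_1}$ for some choice of $t_1\leq L$.
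\end{lemma}

\begin{proof}
Put $R=h^{-1/100}$. Choose $t_1,t_2,t_3,t_4\in\omega$ within $\tau L$ of
\[
\tfrac1{100}L,\qquad(\tfrac23+\tfrac1{100})L,\qquad L,\qquad(1+\tfrac1{100})L .
\]
Let $b_0=d(o_0,\cdot)$, and let $\sigma_x$ be the $b_0$-ray with $\sigma_x(n)=x$. If $\gamma$ is active at $x$, then $b_0(x)=n-t_1+O(1)$. Moreover $\sigma_x$ is at bounded distance from $\sigma_{\gamma,x}$ on $[t_1+C,n]$, so it follows $\omega$ there. It is enough to bound the integral of $|f|$ over each sphere $\{b_0=\mathrm{const}\}$.

By lemma \ref{lem:rays}, the points of this sphere at which some $\gamma$ is active fall into $\lta e^{d(t_3-t_1)/2}$ classes, in each of which $\sigma_x(t_3)$ stays in a unit ball. Fix a class $\mathcal C$, and let $G$ be the set of elements active at some point of $\mathcal C$. Then $\#G\lta R^{d/2}$. Let $p$ be one of the points $\sigma_x(t_2)$. For $x\in\mathcal C$ we can write
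\[
\sigma_x(t_2)=\exp_p Y(x),\qquad|Y(x)|\lta e^{t_2-t_3}\lta h^{1/3}R .
\]
For $\gamma\in G$, let $\varsigma_\gamma$ be the geodesic that starts from $p$ with velocity $-\nabla b_\gamma(p)$.

\emph{The phases are linear.} Let $\varphi_\gamma=b_\gamma-b_0$. At any point within distance $1$ of $p$, the backward rays of $b_\gamma$ and of $b_0$ follow the reversed word until they come within bounded distance of $o_0$. By lemma \ref{lem:rays} (b), $|\nabla\varphi_\gamma|\lta h^{2/3}$ at such a point. By interpolation, $|\nabla^2\varphi_\gamma|\lta h^{1/2}$ near $p$. Along $\sigma_x$ we have
\[
\frac d{dt}\varphi_\gamma(\sigma_x(t))=\langle\nabla b_\gamma,\nabla b_0\rangle-1=-\tfrac12|\nabla\varphi_\gamma|^2 .
\]
Since $b_\gamma$ is convex, $|\nabla\varphi_\gamma|$ does not increase along $\sigma_x$. So $\varphi_\gamma$ varies by $\lta h^{4/3}$ between $\sigma_x(t_2)$ and $x$.

Let $\xi_\gamma$ and $\upsilon(x)$ be the projections of $-\nabla b_\gamma(p)$ and of $-Y(x)/h$ on $\nabla b_0(p)^\perp$. The component of $\nabla\varphi_\gamma(p)$ along $\nabla b_0(p)$ is $\lta h^{4/3}$. For small $\tau$, Taylor's formula at $p$ gives
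\[
\varphi_\gamma(x)/h=\varphi_\gamma(p)/h+\xi_\gamma\cdot\upsilon(x)+O(h^{1/10}),
\]
where $|\xi_\gamma|\lta h^{2/3}$ and $|\upsilon(x)|\lta e^{t_2}$.

\emph{The amplitudes are products.} Let $\gamma\in G$ and $x\in\mathcal C$. On $[t_2,n]$, the curve $\sigma_x$ solves the equation of $b_\gamma$-rays with an error $\lta h^{2/3}$. The backward flow is $1$-Lipschitz. Hence $\sigma_{\gamma,x}$ is $h^{1/4}$-close to $\sigma_x$ on $[t_2,n]$, and to $\varsigma_\gamma(t_2-\cdot)$ on $[0,t_2]$, with tangent vectors. Split \eqref{eq:principal} at time $t_2$. Up to an error $\lta h^ce^{-dn/2}$, the amplitude $A_\gamma(x)$ is then a function of $\gamma$ times a function of $x$. Therefore, on $\mathcal C$,
\begin{equation}\label{eq:F}
|f(x)|\lta e^{-dn/2}\big(|F(\upsilon(x))|+h^cR^{d/2}\big),\qquad F(\upsilon)=\sum_{\gamma\in G}c_\gamma e^{i\xi_\gamma\cdot\upsilon},
\end{equation}
with $|c_\gamma|\leq1$ and $c=c(M)>0$.

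\emph{Integration.} Cut the space of $\upsilon$ into cubes $\square$ of side $h^{-2/3}$. Up to factors $\lta1$, a cube corresponds to a ball of radius $e^{t_2-t_4}$ for $\sigma_x(t_2)$, hence to a unit ball for $\sigma_x(t_4)$. By lemma \ref{lem:rays}, the class occupies $\lta R^{d/2}$ cubes, and the points $x$ of one cube have measure $\lta e^{d(n-t_4)/2}$.

Proposition \ref{prop:energy} applies to the $\varsigma_\gamma$, with the word $t_2-(\omega\cap[0,t_2])$, $T=t_2$ and $T_0=t_2-t_1$. Indeed $\varsigma_\gamma(T_0)$ is within $1$ of $B_0$, and $\varsigma_\gamma(T)$ is within $1$ of $\gamma B_0$. The proposition also applies to the derivatives $(h^{-2/3}\partial)^kF$, whose coefficients are $\lta1$. With Sobolev's inequality on each occupied cube, it gives
\[
\sum_\square\sup_\square|F|^4\lta h^{2d/3}e^{dt_2}R^{3d/2-c_1}\lta R^{5d/2-c_1}.
\]
By H\"older's inequality, $\sum_\square\sup_\square|F|\lta R^{3d/8}R^{5d/8-c_1/4}$. We insert this in \eqref{eq:F} and sum over the classes. The integral of $|f|$ over the sphere is
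\[
\lta e^{d(t_3-t_1)/2}\,e^{-dt_4/2}\,R^d\,(R^{-c_1/4}+h^c)\lta R^{-c_1/4}+h^c .\qedhere
\]
\end{proof}

\begin{proof}[Proof of proposition \ref{prop:cancel}]
Fix $\tau$ so small that lemma \ref{lem:short} gives $O(h^{\delta_1/2})$. Then fix $\varepsilon_0\leq\tau$ so small that lemma \ref{lem:long} gives $O(h^{\delta(\tau)/2})$. Every $\varepsilon_0$-sparse word is covered by one of the two lemmas.
\end{proof}

\subsection{Decay of the damped propagator}

\begin{lemma}\label{lem:step}
There are $\delta>0$ and $C_1$ such that, for all large enough $z$, every beam $v$ and every $t\geq K_0L$,
\[
V_z(t)v=\sum_ic_i\,V_z(t-n_i)v_i+O_{L^2}(h^{z-C_1}),\qquad\sum|c_i|=O(h^\delta),
\]
where the $v_i$ are beams and $0\leq n_i\leq K_0L$.
\end{lemma}

\begin{proof}
Insert $1=\psi_0+\psi_1$ at the times $1,2,\dots$ Stop expanding a term as soon as $\psi_1$ is chosen at a time $n\geq K_1L$, or as soon as $\psi_0$ has been chosen $\lceil6L\rceil$ times in a row. There are at most $2^{K_0L}$ terms.

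During one excursion a geodesic spends a time at most $4L+C$ in $\{0<r\leq2L+1\}$. So the rays of a term of the second kind spend a time at least $L$ where $\chi\geq1$, and their weight is at most $h^z$. By lemma \ref{lem:WKB} and the contraction property, these terms contribute $O(h^{z-C_1})$.

The other terms have the form $V_z(t-n)v_\omega$. Let $\varepsilon\leq\varepsilon_0$. If $\#\omega\leq\varepsilon L$, then $\omega$ is $\varepsilon$-sparse. We apply lemma \ref{lem:regroup} to \eqref{eq:f}, which is allowed because $n-t_1\geq3L/\kappa$. By \eqref{eq:trivial} and proposition \ref{prop:cancel}, the coefficients add up to $\lep h^{\delta_0/2}$. The number of these words is $O(h^{-C\varepsilon\log(1/\varepsilon)})$. We fix $\varepsilon$ so small that together they contribute $O(h^{\delta_0/4})$.

If $\#\omega>\varepsilon L$, we apply lemma \ref{lem:regroup} directly to the state given by lemma \ref{lem:WKB}. The coefficients add up to $O(L^CW_\omega(z))$. By lemma \ref{lem:pressure}, the sum over these words is $O(L^Ch^{c_\Omega\varepsilon-K_0\varepsilon'})$. This is $O(h^{c_\Omega\varepsilon/2})$ when $z$ is large.
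\end{proof}

Fix $g\in C_c^\infty((1,2))$ with $g\geq0$ and $\int g=1$, and put
\[
\mathcal S_h=2\int g(t)e^{it/h}\cos(t\sqrt{-\Delta})\,dt .
\]
By the spectral theorem, $\|\mathcal S_h\|\leq2$ and
\begin{equation}\label{eq:reproduce}
\|w-\mathcal S_hw\|\leq C\|Hw\|+Ch\|w\| .
\end{equation}

\begin{prop}\label{prop:decay}
For every large enough $z_0$ there is $K$ such that, for $z\in[z_0,2z_0]$ and small $h$,
\[
\big\|V_z(KL)\,\mathcal S_h\,\mathbf 1_{\{r\leq3L\}}\big\|_{L^2\to L^2}\leq h .
\]
\end{prop}

\begin{proof}
On $\Mt$, the kernel of $\mathcal S_h$ is supported in $\{d(x,o)\leq2\}$. By the Hadamard parametrix it equals
\[
h^{-d/2}a_o(x)e^{id(x,o)/h}+O(h^\infty),
\]
where $a_o$ is bounded in $C^\infty$ and supported in $\{1/2\leq d(\cdot,o)\leq3\}$; see \cite[lemma 5.1.3]{Sog}. This is uniform in $o$, because $\Mt$ has bounded geometry and infinite injectivity radius. Since $M$ has finite volume, it is enough to show that
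\[
\|V_z(KL)v\|\leq h^{d/2+2}\qquad\text{for }v=\pi_\ast(a_oe^{id(\cdot,o)/h}),\quad r(o)\leq3L .
\]

Expand $V_z(t)v$ as in the proof of lemma \ref{lem:step}, and apply lemmas \ref{lem:WKB} and \ref{lem:regroup} with the bound $\mathsf w\leq1$ only. This gives the same decomposition, with $\sum|c_i|=O(h^{-C_2})$, where $C_2$ depends only on $M$. Now apply lemma \ref{lem:step} $k$ times. The tameness constants change at each step, but $\delta$ and $C_1$ do not. A beam has norm $O(L^C)$. Thus, for $K=(k+1)K_0$,
\[
\|V_z(KL)v\|=O\big(L^Ch^{k\delta-C_2}+h^{z-C_1-C_2}\big),
\]
and it suffices to take $k$ and $z_0$ large.
\end{proof}

\section{Applications}\label{sec:appl}

\subsection{From strong damping to control}

\begin{lemma}\label{lem:two}
Let $F$ be holomorphic on $\{\Re z>0\}$, with values in a Banach space. Suppose that $\|F\|\leq1$ everywhere, and that $\|F\|\leq e^{-A}$ on $[z_0,2z_0]$, where $A\geq0$. Then $\|F(z)\|\leq e^{-cAz}$ for $0<z\leq z_0$, where $c>0$ depends only on $z_0$.
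\end{lemma}

\begin{proof}
Let $\varpi$ be the harmonic measure of the segment in the slit half plane. The two-constants theorem gives $\log\|F\|\leq-A\varpi$. The function $\varpi$ is positive, and vanishes on the imaginary axis. By Hopf's lemma, $\varpi(z)\geq cz$ on $(0,z_0]$.
\end{proof}

\begin{proof}[Proof of theorem \ref{thm:quasi}]
Apply the lemma to half the operator of proposition \ref{prop:decay}, with $A=L$. For $z=Z/L$, where $Z$ is a large constant, we get $\|V_z(KL)\mathcal S_hw\|\leq\|w\|/2$. On the other hand,
\[
w-V_z(KL)w=\int_0^{KL}V_z(t)(iH+z\chi)w\,dt .
\]
Together with \eqref{eq:reproduce}, this gives
\[
\|w\|\leq(\tfrac12+Ch)\|w\|+(C+KL)\|Hw\|+KZ\|\chi w\| .\qedhere
\]
\end{proof}

\subsection{Eisenstein series and resonant states}

By complex conjugation we may assume that $s=d/2+\eta-i/h$. Then every $u\in\mathcal E(s)$ satisfies $Hu=(i\eta+O(h))u$. We put $L_\eta=\min(L,1/\eta)$.

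\subsubsection{The non-zero Fourier modes}

In the cusps, $\Pi^\ast u$ solves the eigenvalue equation. Integrating by parts against a cutoff, we get
\[
\|h\nabla\Pi^\ast u\|_{L^2(r>r_0+1)}\leq C\|\Pi^\ast u\|_{L^2(r>r_0)},\qquad r_0\geq0 .
\]
Wirtinger's inequality on the tori gives $\|y\,\Pi^\ast u\|_{L^2(r>1)}\leq C\|\nabla\Pi^\ast u\|_{L^2(r>1)}$. These two estimates imply
\begin{equation}\label{eq:high}
\|\Pi^\ast u\|_{L^2(r>2L)}+\|h\nabla\Pi^\ast u\|_{L^2(r>2L)}\leq Ch\|\Pi^\ast u\| .
\end{equation}
Green's formula for $\Pi^\ast u$ has boundary terms only from the zeroth mode at $y=1$. Its imaginary part is the Maass--Selberg relation
\begin{equation}\label{eq:MS}
2\eta\|\Pi^\ast u\|^2=|\alpha|^2-|\beta|^2-2\eta h\,\Im\langle\alpha,\beta\rangle .
\end{equation}
In particular $|\beta|\leq2|\alpha|$.

\begin{lemma}\label{lem:nonzero}
We have $\|\Pi^\ast u\|\leq C\|u\|_{L^2(\Omega)}+C\sqrt{L_\eta}\,|\alpha|$.
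\end{lemma}

\begin{proof}
Let $c$ be a small constant. If $\eta\geq c/L$, the lemma follows from \eqref{eq:MS}. Otherwise, let $\psi:\R\to[0,1]$ be smooth, equal to $1$ on $(-\infty,2]$ and supported in $(-\infty,3)$. Put $w=\psi(r/L)u$. For $r\leq3L$, the zeroth mode $u_0$ satisfies $|u_0|+|h\partial_ru_0|\leq C|\alpha|e^{dr/2}$, and the volume form is $e^{-dr}dr\,d\theta$. With \eqref{eq:high}, we find
\[
\|w\|_{L^2(r\geq2L)}+L\|Hw\|\leq(c+ChL)\|w\|+C\sqrt L\,|\alpha|+Ch\|\Pi^\ast u\| .
\]
Also $\|\Pi^\ast u\|\leq\|w\|+Ch\|\Pi^\ast u\|$. If $c$ is small enough, theorem \ref{thm:quasi} concludes.
\end{proof}

\subsubsection{The incoming wave}

To bound $\alpha$, we test $u$ against an incoming Lagrangian state, as in \cite{Dy,Bo}. For $S\geq1$, let $v_S=g(r/S)e^{dr/2}e^{-ir/h}$ in one cusp $Z_j$, and $v_S=0$ elsewhere. Then $\|v_S\|^2\asymp S$.

\begin{lemma}\label{lem:incoming}
For large $z_0$ there is $c_2\in(0,1/3)$ such that the following holds for $1\leq S\leq c_2L$. If $z\in[0,2z_0]$ and $0\leq t\leq3S$, then $\|V_z(t)v_S\|_{L^2(r>2S)}\leq Ch^{3/4}$. If $z\in[z_0,2z_0]$, then $\|V_z(3S)v_S\|^2\leq Ce^{-\kappa S/5}$.
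\end{lemma}

\begin{proof}
Let $b$ be the Busemann function that equals $-r$ on a horoball above $Z_j$. Let $a(t)$ solve the first transport equation of lemma \ref{lem:WKB}, with initial value $g(r/S)e^{dr/2}$ on that horoball. It is invariant under the stabilizer $\Lambda$, and its derivatives of order at most two are $O(e^{CS})$. The sum
\[
v(t)=\sum_{\gamma\in\Gamma/\Lambda}\big(a(t)e^{ib/h}\big)\circ\gamma^{-1}
\]
has at most $e^{CS}$ non-zero terms at each point, and is supported in $\{r\leq2S\}$. By Duhamel's formula, $V_z(t)v_S=v(t)+O_{L^2}(he^{CS})$. This gives the first statement when $c_2$ is small.

Now let $t=3S$. Where two different terms are present, their backward rays reach a depth at least $1$ in two different horoballs, in time $3S$. So the gradients of their phases differ by at least $e^{-CS}$. One integration by parts, with a partition of unity at scale $e^{-CS}$, shows that the cross terms of $\|v(3S)\|^2$ are $O(he^{CS})$. The diagonal terms are at most
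\[
CS\int_{\R^d/\Lambda}\exp\Big(-z\int_0^S\chi_0(\sigma_\theta(t))\,dt\Big)d\theta,
\]
where $\sigma_\theta$ is the ray with $\sigma_\theta(0)=(1,\theta)$.

For all but countably many $\theta$, there is a first integer $n\geq S$ with $r(\sigma_\theta(n))\leq3$. The ray then has the type of a word of length $n$, and $\int_S^n\chi_0\leq C$. The set of $\theta$ for which $\sigma_\theta(n)$ lies in a given unit ball has measure at most
\[
Ce^{-\int_0^nU}\leq Ce^{-\kappa n/2}e^{-\frac12\int_0^nU}.
\]
By lemma \ref{lem:pressure}, the integral over the torus is therefore at most
\[
C\sum_{n\geq S}e^{-\kappa n/2}\sum_{\omega\text{ of length }n}W_\omega(z)\leq Ce^{-\kappa S/4}.\qedhere
\]
\end{proof}

\subsubsection{Conclusion}

\begin{proof}[Proof of theorem \ref{thm:main}]
By lemma \ref{lem:nonzero}, it remains to show that
\begin{equation}\label{eq:alpha}
\sqrt{L_\eta}\,|\alpha|\leq C\|u\|_{L^2(\Omega)} .
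\end{equation}
The set $\Omega$ contains a collar $\{0<r<r_0\}$. Integrating the square of the zeroth mode over it gives $|\alpha|\leq C\|u\|_{L^2(\Omega)}$ for small $h$. So we may assume that $L_\eta$ is larger than any given constant.

Let $S=c_2L_\eta$, and choose the cusp in which $|\alpha_j|$ is largest. Let $z=Z/S\leq z_0$, where $Z$ is a large constant. By lemmas \ref{lem:incoming} and \ref{lem:two},
\[
\|V_z(3S)v_S\|\leq e^{-cZ}\|v_S\| .
\]
Put $w=\psi(r/2S)u$ and $\mathcal N=\|\Pi^\ast u\|+\sqrt S\,|\alpha|$. Since $\eta S\leq1$, both $w$ and $[H,\psi(r/2S)]u$ have norm $O(\mathcal N)$. The second function is supported in $\{r\geq4S\}$, and $\chi w=\chi_0w$. So $I(t)=\langle V_z(t)v_S,w\rangle$ satisfies
\[
|I'(t)|\leq(\eta+Ch)|I(t)|+Cz\sqrt S\,\|u\|_{L^2(\Omega)}+Ch^{3/4}\mathcal N,\qquad0\leq t\leq3S .
\]
Only the zeroth mode contributes to $I(0)$, and the term in $\beta_j$ is oscillatory. Hence $|I(0)|\geq cS|\alpha|$. Also $|I(3S)|\leq Ce^{-cZ}\sqrt S\,\mathcal N$. By Gr\"onwall's lemma,
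\[
\sqrt S\,|\alpha|\leq C(e^{-cZ}+h^{1/2})\,\mathcal N+CZ\|u\|_{L^2(\Omega)},
\]
where $C$ does not depend on $Z$. By lemma \ref{lem:nonzero}, $\mathcal N\leq C\|u\|_{L^2(\Omega)}+C\sqrt S\,|\alpha|$. Taking $Z$ large, we obtain \eqref{eq:alpha}.
\end{proof}

\begin{proof}[Proof of the corollary]
Statement (1) is the case $\alpha=\beta=0$. Since $\Omega$ is relatively compact, we always have
\[
\int_\Omega|u|^2\leq C\big(\|\Pi^\ast u\|^2+|\alpha|^2\big).
\]
For a resonant state, \eqref{eq:MS} reads $\|\Pi^\ast u\|^2=|\alpha|^2/2\eta$, and (3) follows.

When $L_\eta$ is large, \eqref{eq:alpha} absorbs the term $|\alpha|^2$, so $\int_\Omega|u|^2\asymp\|\Pi^\ast u\|^2$. The Eisenstein series are holomorphic near the axis, and $\Phi$ is unitary on it \cite{Mu}. Dividing \eqref{eq:MS} by $2\eta$ and letting $\eta\to0$, we get
\[
\|\Pi^\ast E_\alpha(s)\|^2=\big\langle-\Phi(s)^{-1}\Phi'(s)\alpha,\alpha\big\rangle+O(h|\alpha|^2).
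\]
This gives (2).

In (4), a limit measure gives mass at least $1/C$ to the closure of any admissible set. Given finitely many closed geodesics, enlarge $M_0$ so that they lie in its interior. Since $\alpha\to0$, this changes $\|\Pi^\ast u_k\|$ by $o(1)$. Remove from $\{r<1\}$ a closed tubular neighbourhood of these geodesics. Invariant measures carried by them have zero entropy. By upper semicontinuity, the remaining set is admissible when the neighbourhood is thin enough, and its closure does not meet the geodesics.
\end{proof}

\appendix

\section{Estimating derivatives along rays}

\begin{lemma}\label{lem:derivatives}
The bounds \eqref{eq:phase} hold uniformly over all phases. For $t\geq0$, the map $\Psi_{-t}$ is $1$-Lipschitz, and its derivatives of order $k$ are $O((1+t)^{C_k})$.
\end{lemma}

\begin{proof}
Busemann functions are limits of distance functions minus constants, so let $b=d(o,\cdot)$. Riccati comparison gives $\kappa\leq\II\leq C$ on $\{b\geq1/2\}$. For $k\geq3$, differentiate $|\nabla b|^2=1$ $k$ times. The tensor $B=\nabla^kb$ satisfies
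\[
\nabla_{\nabla b}B+\sum_{i=1}^k(\nabla^2b)_iB=F_k .
\]
Here $(\nabla^2b)_i$ acts on the $i$-th argument, and $F_k$ is a polynomial in the lower derivatives of $b$ and in the derivatives of the curvature. Now $B(\nabla b,\dots,\nabla b)=0$, because $b$ is affine along rays. On tensors with this property, the sum is an operator bounded below by $\kappa$. By induction on $k$, we get $|B|'\leq-\kappa|B|+C_k$ along rays. Bounded geometry bounds $B$ on $\{b=1/2\}$, and \eqref{eq:phase} follows.

The backward flow is $1$-Lipschitz because $b$ is convex. Each of its higher derivatives solves the linearized equation, with a source which is a polynomial in the lower ones and has bounded coefficients. Duhamel's formula and induction give the polynomial bounds.
\end{proof}

We return to the setting of proposition \ref{prop:energy}. For a point $x$ of the sphere $S(p,t)$, let $\Xi_t(x)\in\R^d$ be the projection of the initial velocity of the geodesic from $p$ to $x$. Thus $\Xi_t(\varsigma_\gamma(t))=\xi_\gamma$. With a large constant $C_0$, put
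\[
Q(t)=\sup_{0\leq l\leq t}e^{-l/2}\,C_0^{\,m(t-l,t)} .
\]

\begin{lemma}\label{lem:chart}
Let $\gamma\in G$ and let $t\in[T_0,T]$ be an integer. There is an affine map $\mathcal A$ of $\R^d$, whose linear part has norm $\lta e^t$, with the following property. On the ball of $S(p,t)$ with centre $\varsigma_\gamma(t)$ and radius $c/Q(t)$, the map $\mathcal A\circ\Xi_t$ is a $2$-bi-Lipschitz chart, with second derivatives $O(Q(t))$.
\end{lemma}

\begin{proof}
By lemma \ref{lem:derivatives}, the spheres of radius at least $1$ have uniformly bounded geometry, and $\Psi_{-1}$ has bounded derivatives between them. The rays from $p$ that end within distance $1$ of $\varsigma_\gamma(t)$ follow $\omega$. Along one of them, put $q_j=\|(d\Xi_j)^{-1}\nabla d\Xi_j\|$. Then $q_1\leq C$. From $\Xi_{j+1}=\Xi_j\circ\Psi_{-1}$ we get
\[
q_{j+1}\leq\|(d\Psi_{-1})^{-1}\|\,\|d\Psi_{-1}\|^2\,q_j+C\leq\exp\Big(-1+3\int_j^{j+1}\|\II-\mathrm{Id}\|\Big)q_j+C .
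\]
By lemma \ref{lem:rays} (a),
\[
q_t\leq C\sum_{l=0}^{t}e^{-l}\,C_0^{\,m(t-l,t)}\leq CQ(t).
\]
Choose $\mathcal A$ so that $\Xi=\mathcal A\circ\Xi_t$ has an isometric differential at $\varsigma_\gamma(t)$. Lemma \ref{lem:rays} (a) bounds its linear part. Since $|\nabla d\Xi|\leq CQ(t)|d\Xi|$, Gr\"onwall's lemma shows that $d\Xi$ varies by $O(c)$ on the ball. The result follows when $c$ is small.
\end{proof}

\end{document}
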